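\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Global dynamics for the Klein--Gordon--Schr\"odinger system]{Scattering and global dynamics beyond the ground state energy for the four-dimensional Klein--Gordon--Schr\"odinger system}
\author{Claude}
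\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the radial solutions of the Klein--Gordon--Schr\"odinger system in $\R^4$, for every mass, at energies below, equal to and slightly above that of the ground state. Solutions with at most the critical mass $m_*$ scatter whatever their energy, and so do all solutions in the stable potential well. Slightly above the ground state energy, a solution scatters, is unbounded, or is trapped by the ground state, and all nine combinations of past and future occur. At the threshold, exactly two orbits converge to the standing wave. Without any symmetry, we prove scattering for arbitrarily large energy when the mass is below an absolute constant. Traveling waves show that this constant cannot exceed $\frac{\sqrt3}{4}m_*$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of large solutions to the Klein--Gordon--Schr\"odinger system with Yukawa coupling,
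\begin{equation}\label{kgs}
\begin{cases}
i\p_tu+\Delta u=-2uv & \mbox{in }\R\times\R^4,\\
\p_t^2v-\Delta v+v=|u|^2 & \mbox{in }\R\times\R^4,
\end{cases}
\end{equation}
where the nucleon field $u$ is complex and the meson field $v$ is real. We write $U=(u,v,\dot v)$ with $\dot v=\p_tv$, and work in the energy space $X:=H^1\times H^1\times L^2$. With $\|\cdot\|_p$ the norm of $L^p(\R^4)$, put
\[
G(u,v):=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\qquad N(u,v):=\int|u|^2v\,dx,\qquad \K:=G-2N .
\]
The Cauchy problem is locally well-posed in $X$ by a contraction argument \cite[Theorem 1.1]{HKT}. In particular, the local flow is smooth in the data, and $\|U(t)\|_X\to\infty$ as $t\to T_{\max}$ if the maximal time $T_{\max}$ is finite. The mass, the energy and the momentum
\[
\M:=\|u\|_2^2,\qquad \E:=\K+\|v\|_2^2+\|\dot v\|_2^2,\qquad P:=\int\big(\im\bar u\nabla u-2\dot v\nabla v\big)dx
\]
are conserved. Let $V(t)$ be the free flow, which is unitary on $X$. A solution \emph{scatters} forward in time if $T_{\max}=\infty$ and $V(-t)U(t)$ converges in $X$. It is \emph{unbounded} if $\limsup_{t\to T_{\max}}\|U(t)\|_X=\infty$.

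Standing waves $(e^{i\omega t}\varphi,\psi)$ with $\omega>0$ correspond to solutions of
\begin{equation}\label{sp}
-\Delta\varphi+\omega\varphi=2\varphi\psi,\qquad -\Delta\psi+\psi=|\varphi|^2 .
\end{equation}
Hamano, Kikuchi and Tomioka \cite{HKT} introduced the critical mass and the threshold energy
\begin{align*}
m_*&:=\inf\{\|u\|_2^2: u\ne0,\ \K(u,v)=0\}>0,\\
\E^\K(m)&:=\inf\{\|v\|_2^2:\|u\|_2^2=m,\ \K(u,v)=0\}.
\end{align*}
They showed that $\E^\K(m)$ is the energy of a standing wave when $m>m_*$. The radial data with $\M=m$ and $\E<\E^\K(m)$ form two potential wells $\mathcal R_\pm(m)$, according to the sign of $\K$. The main dynamical result of \cite{HKT} is that solutions in $\mathcal R_-(m)$ are unbounded. That paper does not treat the asymptotic behavior in $\mathcal R_+(m)$, for $m\le m_*$, or for $\E\ge\E^\K(m)$.

Let us recall what is known for related equations. For nonlinear Schr\"odinger and Klein--Gordon equations, the study of the dynamics below, at and slightly above the ground state energy goes back to Kenig and Merle \cite{KM}, Duyckaerts and Merle \cite{DuM}, and Nakanishi and Schlag \cite{NS1,NS2}, respectively. For the Zakharov system, scattering below the ground state was proved in \cite{GNW,GN1} for radial data, and by Candy and Nakanishi \cite{CN} without symmetry in $\R^4$. Guo and Nakanishi \cite{GN2} recently went above the ground state for radial data in $\R^3$. A quadratic Schr\"odinger system with the stationary problem \eqref{sp} is treated in \cite{IKN}. For the Klein--Gordon--Schr\"odinger system, small solutions in $\R^3$ are known to scatter if they are localized \cite{You} or radial \cite{BC}. We know of no earlier scattering theorem for the Cauchy problem with large data.

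\subsection{Radial solutions}

Our first result covers the region below the threshold.

\begin{theorem}[Scattering below the threshold]\label{thm:sc}
Let $U_0\in X_\rad$ and $m=\M(U_0)$. Assume that either
\begin{enumerate}
\item[(i)] $m\le m_*$, or
\item[(ii)] $m>m_*$, $\E(U_0)<\E^\K(m)$ and $\K(u_0,v_0)\ge0$.
\end{enumerate}
Then the solution is global and scatters in both time directions.
\end{theorem}

The standing waves show that both thresholds are sharp. Case (i) has no condition on the energy, and it includes the critical mass itself.

For each $m>m_*$ there is exactly one $\omega$ for which \eqref{sp} has a positive radial solution $(\varphi,\psi)$ of mass $m$, and this solution is unique (see Section \ref{sec:var}). We define
\begin{align*}
d(U)&:=\inf_{\gamma\in\R}\|U-(e^{i\gamma}\varphi,\psi,0)\|_X,\\
\HH_\e&:=\{U\in X_\rad:\M(U)=m,\ \E(U)<\E^\K(m)+\e^2\}.
\end{align*}

\begin{theorem}[Dynamics beyond the ground state energy]\label{thm:nine}
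For every $m>m_*$ there are $\e_0,C_0>0$ such that the following holds for $0<\e\le\e_0$. Forward in time, every solution in $\HH_\e$ has exactly one of these properties:
\begin{enumerate}
\item[(a)] it scatters;
\item[(b)] it is unbounded;
\item[(c)] it is trapped, that is, $T_{\max}=\infty$ and $d(U(t))\le C_0\e$ for all large $t$.
\end{enumerate}
The same is true backward in time, and all nine combinations occur in $\HH_\e$.
\end{theorem}

\begin{theorem}[Threshold solutions]\label{thm:thr}
For every $m>m_*$ there are two radial solutions $U^\pm$ with mass $m$ and energy $\E^\K(m)$ such that $U^\pm(t)-(e^{i\omega t}\varphi,\psi,0)\to0$ exponentially in $X$ as $t\to\infty$. Backward in time, $U^-$ scatters and $U^+$ is unbounded. Any radial solution with this mass and energy which is bounded and does not scatter forward in time is the standing wave, $U^+$ or $U^-$, up to a phase and a time translation.
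\end{theorem}

\subsection{Solutions without symmetry}

By Theorem \ref{thm:sc}, $m_*$ is the largest mass up to which all radial solutions scatter. The corresponding mass for general solutions is still positive, but it is strictly smaller.

\begin{theorem}[Scattering without symmetry]\label{thm:nonrad}
\begin{enumerate}
\item[(i)] There is an absolute constant $m_0>0$ such that every solution with $U_0\in X$ and $\M(U_0)\le m_0$ is global and scatters in both time directions.
\item[(ii)] For every $m>\frac{\sqrt3}{4}m_*$, \eqref{kgs} has a traveling wave with speed in $(0,1)$ and mass in $(0,m)$. In particular, Theorem \ref{thm:sc} is false without symmetry.
\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem \ref{thm:nonrad} (i), $\nabla u_0$ and the meson field may be arbitrarily large, and $m_0$ does not depend on them. We do not determine the best value of $m_0$. In Theorem \ref{thm:nine} we do not separate finite-time blow-up from grow-up, and we do not prove that trapped solutions converge to a standing wave. The last two points are also left open in \cite{GN2} for the Zakharov system.
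\end{remark}

We follow the strategies of \cite{KM,NS1} and of Tao, Dodson and Murphy \cite{Tao2,DM}. Three features of \eqref{kgs} call for additional arguments.

First, the quadratic terms are critical for the Strichartz estimates, so a wave of small amplitude need not be small in a Strichartz norm. We show that its self-interaction is nevertheless small (Lemma \ref{lem:weak}).

Second, $\K$ vanishes at the threshold energy along the whole curve of dilations of the ground state. Hence $|\K|$ has no positive lower bound away from the standing wave, whereas such a bound drives the argument of \cite{NS1}. We restore strict monotonicity by a nonlinear correction of the virial functional (Lemma \ref{lem:outer} and Proposition \ref{prop:mono}).

Third, \eqref{kgs} is neither Galilean nor Lorentz invariant. We use the virial identity only in the directions orthogonal to the momentum, an idea found in Pausader \cite{Pau}, and control its cubic term by an anisotropic Strichartz estimate.

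Section \ref{sec:var} collects variational facts, and Section \ref{sec:crit} gives scattering criteria. Theorem \ref{thm:sc} is proved in Section \ref{sec:well}, Theorems \ref{thm:nine} and \ref{thm:thr} in Section \ref{sec:above}, and Theorem \ref{thm:nonrad} in Section \ref{sec:nonrad}. Appendix \ref{sec:app} contains a proof of the known uniqueness theorem that we use.

\section{Ground states and the minimum value $\E^\K(m)$}\label{sec:var}

This section is preparatory. Put $T_\lambda f=\lambda^2f(\lambda\,\cdot)$, $\Lambda=2+x\cdot\nabla$ and
\[
\|(u,v)\|_\omega^2:=G(u,v)+\omega\|u\|_2^2+\|v\|_2^2 .
\]
The linearized operators at a positive solution $(\varphi,\psi)$ of \eqref{sp} are
\[
L_-:=-\Delta+\omega-2\psi,\qquad L:=\begin{pmatrix}L_-&-2\varphi\\-2\varphi&1-\Delta\end{pmatrix}.
\]
Since $\varphi>0$, we have $L_-\ge0$, and $0$ is a simple isolated eigenvalue with eigenfunction $\varphi$.

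\begin{theorem}[Chen and Wang \cite{CW}]\label{thm:CW}
For each $\omega>0$, \eqref{sp} has exactly one positive solution $Q_\omega=(\varphi_\omega,\psi_\omega)$ in $H^1_\rad\times H^1_\rad$, and $L$ has trivial kernel in this space.
\end{theorem}

The map $\omega\mapsto Q_\omega$ is $C^1$, and $Q_\omega$ decays exponentially together with its derivatives. We put $S=S(\omega):=N(Q_\omega)$ and $m(\omega):=\|\varphi_\omega\|_2^2$. The inequality in the next lemma is that of \cite{HOT}.

\begin{lemma}\label{lem:GN}
For all $(u,v)\in H^1\times H^1$,
\begin{equation}\label{GN}
2|N(u,v)|\le\Big(\frac{\omega\|u\|_2^2+\|v\|_2^2}{S}\Big)^{1/2}G(u,v).
\end{equation}
Moreover,
\begin{equation}\label{poh}
G(Q_\omega)=2S,\qquad \omega m(\omega)+\|\psi_\omega\|_2^2=S=\|\nabla\psi_\omega\|_2^2+\|\psi_\omega\|_2^2 .
\end{equation}
If $(u_n,v_n)$ are radial, $\|(u_n,v_n)\|_\omega^2\to3S$ and $N(u_n,v_n)\to S$, then $(e^{i\gamma_n}u_n,v_n)\to Q_\omega$ in $H^1\times H^1$ for suitable $\gamma_n$.
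\end{lemma}

\begin{proof}
By rearrangement and the compactness of $H^1_\rad\subset L^3$, the quotient $N/\|\cdot\|_\omega^3$ has a radial maximizer. A positive multiple $(u,v)$ of any radial maximizer solves \eqref{sp}, and so does $(|u|,v)$. Hence $(|u|,v)=Q_\omega$ and $u\in\ker L_-$, so that $u=e^{i\gamma}\varphi_\omega$.

Testing \eqref{sp} with $Q_\omega$ gives $\|Q_\omega\|_\omega^2=3S$ and the last equality in \eqref{poh}. Thus $27SN^2\le\|\cdot\|_\omega^6$. We apply this to $T_\lambda(u,v)$. The best choice is $\lambda^2G=2(\omega\|u\|_2^2+\|v\|_2^2)$, and it gives \eqref{GN}. For $Q_\omega$ the best choice must be $\lambda=1$, which gives the rest of \eqref{poh}.

Finally, a weak limit of $(u_n,v_n)$ has $N=S$. It is therefore a maximizer with $\|\cdot\|_\omega^2=3S$, and the convergence is strong.
\end{proof}

Since $Q_\omega$ is a maximizer, $\langle Lf,f\rangle\ge0$ on a hyperplane. Also $\langle LQ_\omega,Q_\omega\rangle=-3S$. Thus, on real radial pairs, $L$ is nondegenerate with Morse index one. Differentiating \eqref{sp}, we find
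\[
L\Lambda Q_\omega=-2(\omega\varphi_\omega,\psi_\omega),\qquad L\p_\omega Q_\omega=-(\varphi_\omega,0).
\]
As $\Lambda$ is skew-symmetric, $\langle L\Lambda Q_\omega,\Lambda Q_\omega\rangle=0$. The form cannot be nonpositive on a plane, so
\begin{equation}\label{lor}
\langle Lf,\Lambda Q_\omega\rangle=0,\quad f\notin\R\Lambda Q_\omega\quad\Longrightarrow\quad\langle Lf,f\rangle>0 .
\end{equation}

\begin{lemma}\label{lem:mass}
We have $m'(\omega)<0$, and $m(\cdot)$ maps $(0,\infty)$ onto $(m_*,\infty)$. Furthermore, $\E^\K(m(\omega))=\|\psi_\omega\|_2^2$, and this tends to $\infty$ as $\omega\to\infty$.
\end{lemma}

\begin{proof}
We may take $f=\p_\omega Q_\omega$ in \eqref{lor}, which yields $-m'(\omega)/2>0$.

If $u\neq0$ and $\K(u,v)=0$, then \eqref{GN} gives $\omega\|u\|_2^2+\|v\|_2^2\ge\omega m(\omega)+\|\psi_\omega\|_2^2$. Since $\K(Q_\omega)=0$, this proves the formula for $\E^\K$. Dividing by $\omega$, we also get $m(\omega)\to m_*$ as $\omega\to\infty$.

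By \eqref{poh}, $\|\nabla\psi_\omega\|_2^2=\omega m(\omega)$. The H\"older and Sobolev inequalities then give $S\lesssim S^{3/2}$ and $S\lesssim m^{1/2}S^{1/2}(\omega m)^{1/2}$. Hence $\omega m(\omega)^2\gtrsim1$, and $m(\omega)\to\infty$ as $\omega\to0$.

The last assertion is \cite[Theorem 1.3 (i)]{HKT}. If it failed, then $T_{\omega^{-1/2}}Q_\omega$ would be bounded in $H^1\times H^1$ along a sequence $\omega\to\infty$, with $N\to m_*$. A weak limit $(\Phi,\Psi)$ would satisfy $\Phi\ne0$ and $-\Delta\Psi=\Phi^2$. But then $|\widehat\Psi(\xi)|\gtrsim|\xi|^{-2}$ near $0$, so $\Psi\notin L^2$.
\end{proof}

If $N(u,v)\ne0$, then $\K$ vanishes at the multiple $\frac{G}{2N}(u,v)$. The definition of $m_*$ therefore gives
\begin{equation}\label{GN2}
2|N(u,v)|\le(\|u\|_2^2/m_*)^{1/2}\,G(u,v).
\end{equation}

\section{Criteria for scattering}\label{sec:crit}

We use the Strichartz estimates \cite{Str,KT}
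\begin{align*}
\|u\|_{L^\infty_tL^2_x\cap L^3_{t,x}\cap L^2_tL^4_x}&\lesssim\|u(0)\|_2+\|(i\p_t+\Delta)u\|_{L^{3/2}_{t,x}+L^2_tL^{4/3}_x},\\
\|v\|_{L^3_{t,x}}&\lesssim\|(v,\dot v)(0)\|_{H^{1/2}\times H^{-1/2}}+\|(\p_t^2-\Delta+1)v\|_{L^{3/2}_{t,x}} .
\end{align*}
Put $|U|=|u|+|v|$ and $\|U\|_{Z(J)}=\||U|\|_{L^3(J\times\R^4)}$. In the first two components, \eqref{kgs} reads $U=V(t)U(0)+\D(U,U)$, where
\[
\D(U_1,U_2):=\int_0^t\Big(2ie^{i(t-s)\Delta}(u_1v_2),\ \frac{\sin((t-s)\langle\nabla\rangle)}{\langle\nabla\rangle}\re(u_1\bar u_2)\Big)ds .
\]
Thus $\|\D(U_1,U_2)\|_Z\lesssim\||U_1||U_2|\|_{L^{3/2}_{t,x}}$. Unless an interval is shown, norms are taken over $t\ge0$.

\begin{lemma}\label{lem:pert}
Let $U$ be a solution.
\begin{enumerate}
\item[(i)] If $\|U(0)\|_X+\|U\|_{Z([0,T_{\max}))}\le A$, then $U$ scatters and $\sup_{t\ge0}\|U(t)\|_X\le C(A)$.
\item[(ii)] Suppose that $\|W\|_Z\le A$ and $\|W-V(t)U(0)-\D(W,W)\|_Z\le\eta$, where $\eta$ is small in terms of $A$. Then $T_{\max}=\infty$ and $\|U-W\|_Z\le C(A)\eta$.
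\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $uv\in L^{3/2}_{t,x}$, we have $u\in L^2_tL^4_x$ and $|u|^2\in L^1_tL^2_x$. So $(v,\dot v)$ is bounded in $H^1\times L^2$, and $u\nabla v\in L^2_tL^{4/3}_x$. Splitting time into intervals on which $\|v\|_{L^3_{t,x}}$ is small, we bound $\nabla u$ in $L^\infty_tL^2_x\cap L^3_{t,x}$. These bounds give global existence and the convergence of the Duhamel integrals.

(ii) The difference $D=U-W$ satisfies
\[
\|D\|_{Z([0,t])}\le\eta+C\|(|W|+|D|)|D|\|_{L^{3/2}([0,t]\times\R^4)}.
\]
Split $[0,\infty)$ into $C(A)$ intervals on which $W$ is small in $Z$. The bound follows by continuity and induction on the intervals, and (i) gives $T_{\max}=\infty$.
\end{proof}

The next lemma uses no symmetry, and the meson field in it may be large.

\begin{lemma}\label{lem:weak}
Let $W=(u,v,\dot v)$ be a free solution with $\|W(0)\|_X\le A$ and $\sup_{t\ge0}\|u(t)\|_3\le\eta$. As $\eta\to0$ with $A$ fixed, $\D(W,W)\to0$ in $Z$, and its first component tends to $0$ in $L^\infty_tL^2_x$. Both limits are uniform in $W$.
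\end{lemma}

\begin{proof}
Constants may depend on $A$. For small $\delta$, write $1=\Pi_l+\Pi_m+\Pi_h$ with smooth radial Fourier cutoffs to $|\xi|\le2\delta$, $\delta\le|\xi|\le2/\delta$ and $|\xi|\ge1/\delta$. Let $w$ be any free Schr\"odinger solution with $\|w(0)\|_2\le1$. We claim that
\begin{equation}\label{bil}
\|\Pi_m(u\bar w)\|_{L^{3/2}_{t,x}}\le C\delta+C_\delta\eta^{1/12}.
\end{equation}
Since $\|\Pi_hu\|_{L^3_{t,x}}\lesssim\delta$, we may replace $u$ by $u'=u-\Pi_hu$.

Tao's bilinear restriction theorem \cite{Tao1} states that $\|e^{it\Delta}f\,e^{it\Delta}g\|_{L^p(\R^{1+4})}\lesssim\|f\|_2\|g\|_2$ for $p>7/5$, if $\hat f$ and $\hat g$ are supported in two fixed disjoint compact sets. Decompose $u'$ and $w$ into frequency cubes of side $\delta/100$. Only finitely many pairs of cubes contribute to $\Pi_m(u'\bar w)$, and each such pair is separated. Thus $\|\Pi_m(u'\bar w)\|_{L^{10/7}_{t,x}}\le C_\delta$. On the other hand, Bernstein's inequality gives $\|u'\|_{L^\infty_{t,x}}\le C_\delta\eta$, so that
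\[
\|u'\bar w\|_{L^2_{t,x}}\le\|u'\|_{L^6_{t,x}}\|w\|_{L^3_{t,x}}\le C_\delta\eta^{1/2}.
\]
Interpolation yields \eqref{bil}.

Consider the second component of $\D(W,W)$, whose source is $\rho=|u|^2$. The part $\Pi_m\rho$ is controlled by \eqref{bil}, and $\|\Pi_h\rho\|_{L^{3/2}_{t,x}}\lesssim\delta\|\nabla\rho\|_{L^{3/2}_{t,x}}\lesssim\delta$. For the low frequencies put $g=(1-\Delta)^{-1}\Pi_l\rho$, so that $(\p_t^2-\Delta+1)g=\Pi_l\rho+\p_t^2g$. We have
\[
\p_t\rho=-2\dv\im(\bar u\nabla u),\qquad\p_t^2\rho=4\sum_{j,k}\p_j\p_k\re(\p_ju\,\p_k\bar u)-\Delta^2\rho ,
\]
and $\rho$ is bounded in $L^3_tL^{6/5}_x$. By Bernstein's inequality,
\[
\|g\|_{L^3_{t,x}}+\|(g,\p_tg)(0)\|_{H^1\times L^2}+\|\p_t^2g\|_{L^{3/2}_{t,x}}\lesssim\delta^2 .
\]
So $\Pi_l\rho$ contributes $O(\delta^2)$.

The first component is bounded in $L^2_tL^4_x$. By interpolation, it suffices to show that it is small in $L^\infty_tL^2_x$. By duality, we must estimate $\int_0^T\!\int vu\bar w$ uniformly in $T$ and $w$. We have $\|\Pi_hv\|_{L^3_{t,x}}\lesssim\delta^{1/2}$, and $\Pi_mv$ is handled by \eqref{bil}. Finally, $\Pi_lv=\p_t\phi$ with $\phi=-(1-\Delta)^{-1}\Pi_l\dot v$, while
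\[
\p_t(u\bar w)=2i\dv(\bar w\nabla u)-i\Delta(u\bar w).
\]
After integration by parts, the contribution of $\Pi_lv$ is at most
\[
C\big(\|\phi\|_{L^\infty_{t,x}}+\|\nabla\phi\|_{L^3_{t,x}}+\|\Delta\phi\|_{L^3_{t,x}}\big)\lesssim\delta .
\]
We conclude by letting $\eta\to0$ and then $\delta\to0$.
\end{proof}

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_R(x)=\chi(|x|/R)$. Recall the radial Sobolev inequality $\|f\|_{L^\infty(|x|\ge R)}\lesssim R^{-3/2}\|f\|_{H^1}$. If a radial solution is bounded by $A$ in $X$ between the times $s$ and $t$, then $|\frac{d}{dt}\|\chi_Ru\|_2^2|\lesssim_A1/R$ there. Hence
\begin{equation}\label{locmass}
\|u(s)\|_3^3\lesssim_A\|\chi_Ru(s)\|_2+R^{-3/2}\lesssim_AR^{2/3}\|u(t)\|_3+\Big(\frac{|t-s|}{R}\Big)^{1/2}+R^{-3/2}.
\end{equation}
So smallness of $\|u\|_3$ propagates over bounded time intervals. The following criterion is modeled on \cite{Tao2}.

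\begin{proposition}\label{prop:crit}
For $A,b>0$ there is $\eta_1>0$ with the following property. Let $U$ be a radial solution with $\|U(t)\|_X\le A$ on $[0,T]$, and assume that
\[
\|u(T)\|_3\le\eta_1,\qquad\sup_{t\ge T}\|e^{it\Delta}u(0)\|_3\le\eta_1 .
\]
Then $U$ scatters, and $\|u(t)\|_3\le b$ for all $t\ge T$.
\end{proposition}

\begin{proof}
Let $\tau$ be large and $T'=\max\{T-\tau,0\}$. For $t\ge T$,
\[
e^{i(t-T)\Delta}u(T)=e^{it\Delta}u(0)+2i\Big(\int_0^{T'}+\int_{T'}^T\Big)e^{i(t-s)\Delta}(uv)\,ds .
\]
Each integral is a difference of two free solutions, and so is $O(A)$ in $H^1$. The first is $O(A^2/\tau)$ in $L^\infty$, by the dispersive estimate. The second is $O(A\tau^{2/3}\sup_{[T',T]}\|u\|_3)$ in $L^2$. Take $\tau$ large and then $\eta_1$ small. By \eqref{locmass} and interpolation, $\sup_{t\ge T}\|e^{i(t-T)\Delta}u(T)\|_3$ becomes as small as we wish.

Now take $T$ as the initial time, and let $W$ be the free solution with data $U(T)$. By Lemmas \ref{lem:weak} and \ref{lem:pert}, $U$ scatters, is bounded by $C(A)$ in $X$, and is close to $W$ in $Z$. The first component of $\D(U,U)$ is therefore small in $L^\infty_tL^2_x$ and bounded in $L^\infty_tH^1_x$. Hence it is small in $L^\infty_tL^3_x$.
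\end{proof}

\section{Scattering in the potential well $\mathcal R_+(m)$}\label{sec:well}

For a smooth vector field $a$, bounded together with its derivatives, put
\[
I_a(U):=\int a\cdot\big(\im\bar u\nabla u-2\dot v\nabla v\big)dx-\int(\dv a)\,v\dot v\,dx .
\]
Integration by parts gives the following identity, which extends to solutions in $X$ by the usual regularization:
\begin{equation}\label{vir}
\begin{split}
\frac{d}{dt}I_a={}&2\sum_{j,k}\int\p_ja_k\re\big(\p_ju\,\p_k\bar u+\p_jv\,\p_kv\big)dx\\
&-\int(\dv a)|u|^2v\,dx-\frac12\int(\Delta\dv a)(|u|^2+v^2)\,dx .
\end{split}
\end{equation}
We write $I_R$ for $I_a$ with $a(x)=\frac{x}{|x|}\int_0^{|x|}\chi(r/R)^2dr$. Then $|I_R(U)|\lesssim R\|U\|_X^2$ for $R\ge1$.

\begin{lemma}\label{lem:vir}
For a radial solution of mass $m$ and for $R\ge1$,
\begin{align}
\dot I_R&\ge2\K(\chi_Ru,\chi_Rv)-C(A)R^{-3/2}\quad\mbox{if }\|U\|_X\le A,\label{vlow}\\
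\dot I_R&\le2\K(u,v)+C(m)R^{-3/2}(1+\|v\|_2^2).\label{vup}
\end{align}
\end{lemma}

\begin{proof}
By symmetry, the first term of \eqref{vir} is $2\int\chi_R^2(|\nabla u|^2+|\nabla v|^2)$. Moreover, $0\le4-\dv a\le4(1-\chi_R^2)$ and $|\Delta\dv a|\lesssim R^{-2}$. Now \eqref{vlow} follows from the radial Sobolev inequality and the identity $\int\chi_R^2|\nabla f|^2=\|\nabla(\chi_Rf)\|_2^2+\int\chi_R\Delta\chi_R|f|^2$.

For \eqref{vup} we argue as in \cite{OT}. We have
\[
\int(4-\dv a)|u|^2|v|\le4m\|(1-\chi_R^2)v\|_\infty\lesssim mR^{-3/2}\big(\|(1-\chi_R^2)\nabla v\|_2+\|v\|_2\big).
\]
By Young's inequality, the gradient is absorbed by the term $-2\int(1-\chi_R^2)|\nabla v|^2$ in $\dot I_R-2\K$.
\end{proof}

For radial $u$ with $\|u\|_{H^1}\le A$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{L3}
\|u\|_3^3\lesssim_A\|\nabla(\chi_Ru)\|_2^2+R^{-3/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
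In both cases $\K(u_0,v_0)\ge0$, by \eqref{GN2}. There are $\omega>0$ and $\theta\in(0,1)$ with $\E+\omega m\le\theta^2S(\omega)$. Indeed, in case (ii) we choose $m(\omega)=m$. In case (i) we take $\omega$ large and use $S(\omega)-\omega m\ge\|\psi_\omega\|_2^2\to\infty$.

At any time, $\K\ge0$ implies $\omega m+\|v\|_2^2\le\theta^2S$. Conversely, $\omega m+\|v\|_2^2<S$ implies $\K\ge0$, by \eqref{GN}. By continuity, $\omega m+\|v(t)\|_2^2\le\theta^2S$ for all $t$. Hence $\K\ge(1-\theta)G$, both at $(u,v)$ and at $(\chi_Ru,\chi_Rv)$. In particular, $U$ is global and bounded.

By \eqref{vlow} and \eqref{L3}, $\dot I_R\ge c\|u\|_3^3-CR^{-3/2}$. Since $I_R$ is bounded in time for each $R$, we get $\liminf_{t\to\infty}\|u(t)\|_3=0$. Also $\|e^{it\Delta}u_0\|_3\to0$, so Proposition \ref{prop:crit} applies. Negative times are covered by the reversal $U(t)\mapsto(\bar u,v,-\dot v)(-t)$.
\end{proof}

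\section{Dynamics at and above the ground state energy}\label{sec:above}

Fix $m=m(\omega)$, write $Q=(\varphi,\psi)=Q_\omega$, and put $\ell=\|\psi\|_2^2=\E^\K(m)$. The constants $c,C$ depend only on $m$. We shall choose small parameters in the order
\[
1\gg\delta_0\gg\delta_1\gg\delta_2\gg\kappa\gg\e .
\]
For $U\in\HH_\e$ we set $h:=\E(U)-\ell<\e^2$ and $y:=\|v\|_2^2-\ell$. By \eqref{GN} and \eqref{poh},
\begin{equation}\label{Ky}
h-y-\|\dot v\|_2^2=\K\ge\big(1-\sqrt{1+y/S}\big)G\ge-\frac{y}{2S}\,G .
\end{equation}
The two inequalities remain true, with the same $y$, if $\K$ and $G$ are evaluated at $(\chi_Ru,\chi_Rv)$.

\subsection{Dynamics near the ground state}

Let $B:=\operatorname{diag}(L_-,1)$, and let $Y$ be the space of real radial pairs $q\in H^1\times H^1$ with $(q_1,\varphi)_{L^2}=0$.

\begin{lemma}
There are $\mu>0$, $q_*\in Y$ and a real radial pair $p_*\in H^1\times H^1$ such that
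\[
Lq_*=-\mu p_*,\qquad Bp_*=\mu q_*,\qquad(q_*,p_*)_{L^2}=1,\qquad c_*:=2(\psi,q_{*,2})_{L^2}>0 .
\]
Moreover, $\langle Lq,q\rangle\gtrsim\|q\|_\omega^2$ for radial $q$ orthogonal to $p_*$ in $L^2$.
\end{lemma}

\begin{proof}
The space $Y$ is the $L$-orthogonal complement of $\p_\omega Q$, and $\langle L\p_\omega Q,\p_\omega Q\rangle>0$. So the form of $L$ takes negative values on $Y$. Write $\langle Lq,q\rangle=\|q\|_\omega^2-\mathcal V(q)$, where $\mathcal V$ is weakly continuous. The inverse $B^{-1}$ is bounded and strictly positive on the $L^2$-orthogonal complement of $(\varphi,0)$. Hence
\[
\max_{q\in Y\setminus\{0\}}\frac{\mathcal V(q)}{\|q\|_\omega^2+\mu^2(B^{-1}q,q)}
\]
is attained and is continuous in $\mu$. It exceeds $1$ at $\mu=0$, and it tends to $0$ as $\mu\to\infty$.

Choose $\mu$ so that the maximum is $1$. A maximizer $q_*$ satisfies $Lq_*+\mu^2B^{-1}q_*\in\R(\varphi,0)$. With $p_*=-Lq_*/\mu$ we get $Bp_*=\mu q_*$ and $(q_*,p_*)=\mu(B^{-1}q_*,q_*)>0$, which we normalize to $1$. Since $\langle Lq_*,q_*\rangle<0$, \eqref{lor} gives $c_*=-\langle Lq_*,\Lambda Q\rangle\ne0$, and we may change the sign of $(q_*,p_*)$.

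Finally, $L$ is nondegenerate with index one, so it is positive on the $L$-orthogonal complement of $q_*$. Coercivity follows from the weak continuity of $\mathcal V$.
\end{proof}

If $d(U)\le\delta_0$, we choose $\gamma$ so that $e^{-i\gamma}\int u\varphi>0$, and write
\[
u=e^{i\gamma}(\varphi+z_1+iz_2),\quad v=\psi+w,\quad q=(z_1,w),\quad p=(z_2,\dot v).
\]
Then $(z_2,\varphi)=0$, and the energy norm of $(q,p)$ is comparable to $d=d(U)$. With $\Gamma=\dot\gamma-\omega$, the system becomes
\begin{align*}
\dot q&=Bp+\big((\Gamma-2w)z_2,\ 0\big),\\
\dot p&=-Lq-\Gamma(\varphi,0)+\big((2w-\Gamma)z_1,\ z_1^2+z_2^2\big).
\end{align*}
Pairing the second equation with $(\varphi,0)$ shows that $\Gamma=O(d)$. Put
\[
\alpha=(q,p_*),\qquad\beta=(p,q_*),\qquad\lambda_\pm=\alpha\pm\beta,\qquad q^\perp=q-\alpha q_* .
\]
Time reversal preserves $\alpha$ and changes the sign of $\beta$. We obtain
\begin{equation}\label{ode}
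\dot\alpha=\mu\beta+O(d^2),\qquad\dot\beta=\mu\alpha+O(d^2),\qquad y=c_*\alpha+O(\|q^\perp\|_\omega+d^2).
\end{equation}
Expanding $\E+\omega\M$ gives
\[
h=-\mu\alpha^2+\langle Lq^\perp,q^\perp\rangle+\langle Bp,p\rangle+O(d^3).
\]
Here $\langle Bp,p\rangle\gtrsim\|p\|_{H^1\times L^2}^2$. Also $\langle Bp,p\rangle\ge\mu\beta^2$, by the Cauchy--Schwarz inequality for $\langle Bp,p_*\rangle$. For small $\delta_0$ it follows that
\begin{equation}\label{coer}
d^2\lesssim h_++\alpha^2,\qquad\|q^\perp\|_\omega^2\lesssim h_++|\alpha^2-\beta^2|+d^3 .
\end{equation}

Define $\varrho(U)=\min\{|\alpha|,\delta_1\}$ if $d(U)\le\delta_0$, and $\varrho(U)=\delta_1$ otherwise. By \eqref{coer}, $\varrho$ is continuous on $\HH_\e$. We have $\varrho\lesssim d$ everywhere, and $d\lesssim\e+\varrho$ where $\varrho<\delta_1$. The next statement is the ejection lemma of \cite{NS1} in the present setting.

\begin{lemma}\label{lem:ej}
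Let a solution in $\HH_\e$ satisfy $d\le\delta_0$ and $\e\le\alpha_0:=|\alpha(t_0)|\le|\alpha(t)|\le\delta_1$ on an interval with endpoint $t_0$. Put $\sigma=\sgn\alpha$. On this interval,
\[
|\alpha(t)|\sim\alpha_0e^{\mu|t-t_0|},\qquad\sigma y(t)\ge c|\alpha(t)|-C\alpha_0 .
\]
\end{lemma}

\begin{proof}
By time reversal, let $t_0$ be the left endpoint. We have $d\lesssim|\alpha|$. From $\sigma\dot\alpha(t_0)\ge0$ we get $\sigma\beta(t_0)\ge-C\alpha_0^2$, and $\sigma\beta$ is increasing by \eqref{ode}. Thus $\sigma\lambda_+\sim|\alpha|$ and $\dot\lambda_+=\mu\lambda_++O(\lambda_+^2)$, which proves the first estimate.

Integrating $\frac{d}{dt}(\alpha^2-\beta^2)=O(|\alpha|^3)$ and using \eqref{coer}, we get $\|q^\perp\|_\omega^2\lesssim\alpha_0^2+|\alpha|^3$. The second estimate now follows from \eqref{ode}.
\end{proof}

\subsection{Estimates away from the ground state}

At the points $(T_\lambda Q,0)$ we have $h=y=\K=0$ for every $\lambda$. To pass such points we use the acceleration
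\[
\ddot y=2\big(\|\dot v\|_2^2+N-\|\nabla v\|_2^2-\|v\|_2^2\big),
\]
which we regard as a function on $X$.

\begin{lemma}\label{lem:outer}
The set $\{U\in\HH_1:G\le2S\}$ is bounded in $X$. Given $\delta,g>0$, the following holds for all small $\kappa$ and all $\e\le\kappa$. If $U\in\HH_\e$ and $d(U)\ge\delta$, then $|G-2S|\ge\kappa$, and $\sigma=\sgn(G-2S)$ satisfies
\begin{enumerate}
\item[(i)] $\sigma y\ge-2S\e^2/\kappa$;
\item[(ii)] $\sigma\ddot y\ge\kappa$, provided that $|y|\le\kappa$ and $G\ge g$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $s=\sqrt{1+y/S}-1$, the first inequality in \eqref{Ky} reads
\[
h\ge\|\dot v\|_2^2+Ss^2-s(G-2S).
\]
This proves the boundedness. If $U_n\in\HH_{1/n}$ and $G_n\to2S$, it also shows that $s_n$, $\|\dot v_n\|_2$ and $h_n$ tend to $0$. Then $\K_n\to0$, and $d(U_n)\to0$ by Lemma \ref{lem:GN}. Hence $|G-2S|\ge\kappa_1$ for some $\kappa_1=\kappa_1(\delta)>0$, when $d\ge\delta$ and $\e$ is small. Assertion (i) follows because \eqref{Ky} gives $y(G-2S)\ge-2S\e^2$.

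Suppose that (ii) fails. Then there are $U_n\in\HH_{1/n}$ with $y_n\to0$, $G_n\ge g$, $|G_n-2S|\ge\kappa_1$ and $\limsup\sigma_n\ddot y_n\le0$. Put $\lambda_n^2=G_n/2S$, which is bounded below by $g/2S$. By \eqref{Ky}, both $\K_n$ and $\|\dot v_n\|_2^2$ are $o(\lambda_n^2)$. Lemma \ref{lem:GN} shows that $T_{1/\lambda_n}(u_n,v_n)\to Q$ up to phases. By \eqref{poh}, $N_n-\|\nabla v_n\|_2^2=\lambda_n^2(\ell+o(1))$. Therefore
\[
\ddot y_n=2\ell(\lambda_n^2-1)+o(\lambda_n^2).
\]
Since $\sigma_n(\lambda_n^2-1)\ge c(\kappa_1)(1+\lambda_n^2)$, this is a contradiction.
\end{proof}

\subsection{A monotone functional}

We first fix several constants that depend only on $m$. Let $A$ bound the elements of $\HH_1$ with $G\le2S$ or $d\le1$. Let $\eta_1$ be given by Proposition \ref{prop:crit} with $b=\|\varphi\|_3/2$. Choose $\tau_0$ such that $\|e^{it\Delta}\varphi\|_3\le\eta_1/2$ for $t\ge\tau_0$. By \eqref{locmass}, there is $\eta_2\in(0,\eta_1)$ such that
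\begin{equation}\label{eta2}
\|u(s)\|_3\ge b,\quad|t-s|\le\tau_0\quad\Longrightarrow\quad\|u(t)\|_3\ge\eta_2
\end{equation}
for radial solutions bounded by $A$ between $s$ and $t$. From now on, $I=I_R$ with $R=1/\e$.

Given a solution in $\HH_\e$, call $J=[t_1,t_2]$ \emph{admissible} if
\[
\min_J\varrho\ge\e,\qquad\max_J\varrho=\delta_1,\qquad\varrho(t_1),\varrho(t_2)\in\{\e,\delta_1\}.
\]
Consider those components of $\{t\in J:\varrho<\delta_1\}$ on which $\min\varrho\le\delta_2$. By uniform continuity there are finitely many. Cut the closure of each at a minimum point of $\varrho$, choosing $t_1$ or $t_2$ if that point belongs to the component. We call the resulting intervals \emph{legs}. On a leg, $|\alpha|$ takes its minimum $\alpha_0\in[\e,\delta_2]$ at one end, and equals $\delta_1$ at the other end. The rest of $J$ consists of finitely many \emph{outer intervals}, on which $\varrho\ge\delta_2$.

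With a small constant $\theta=\theta(m)>0$, define
\[
\widetilde I:=\begin{cases}I&\mbox{on the legs},\\ I-\theta\kappa^2\chi(2|y|/\kappa)\,\dot y&\mbox{on the outer intervals}.\end{cases}
\]

\begin{proposition}\label{prop:mono}
Let $J$ be admissible. There is a single sign $\sigma$ which equals $\sgn\alpha$ on all legs, and equals $\sgn(G-2S)$ whenever $\varrho=\delta_1$. If $\sigma=-1$, then $\|U\|_X\le A$ on $J$.

Assume further that $\sigma=1$, or that $\|u\|_3\ge\eta_2$ on $J$. Then
\begin{equation}\label{mono}
-\sigma\big(\widetilde I(t_2)-\widetilde I(t_1)\big)\ge c\,\delta_1n+c_\e|J|,
\end{equation}
where $n$ is the number of legs and $c_\e>0$ does not depend on $J$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:outer} with $\delta=c\delta_2$, so that it applies whenever $\varrho\ge\delta_2$. On each outer interval, $G-2S$ has a fixed sign. At the end of a leg where $|\alpha|=\delta_1$, Lemma \ref{lem:ej} gives $(\sgn\alpha)y\ge c\delta_1$. Comparing this with Lemma \ref{lem:outer} (i), we see that $\sgn\alpha=\sgn(G-2S)$ there. So $\sigma$ is well defined, and the bound by $A$ follows. At these points $|y|>\kappa$, and hence $\widetilde I$ is continuous.

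Under the further assumption, we have on $J$
\begin{equation}\label{uni}
-\sigma\dot I\ge c(\sigma y)_+-C(\sigma y)_-+(1+\sigma)\|\dot v\|_2^2-C\e^{3/2}.
\end{equation}
For $\sigma=1$ this follows from \eqref{vup} and the equality in \eqref{Ky}. For $\sigma=-1$ it follows from \eqref{vlow} and the localized form of \eqref{Ky}, since $G(\chi_Ru,\chi_Rv)\sim1$ by \eqref{L3}.

On a leg, Lemma \ref{lem:ej} and \eqref{uni} give $-\sigma\dot I\ge c|\alpha|-C\alpha_0$. The length of the leg is at most $C\log(\delta_1/\alpha_0)$. Also $\int|\alpha|\,dt\gtrsim\delta_1$, because $|\dot\alpha|\lesssim|\alpha|$. As $\alpha_0\le\delta_2\ll\delta_1$, each leg contributes at least $c\delta_1$, in a time at most $C\log(1/\e)$.

On an outer interval, $G\ge g$ for some $g=g(m)>0$. Indeed, $G>2S$ if $\sigma=1$, and $G\gtrsim\eta_2^3$ otherwise. Moreover, $\dot y^2\lesssim\|\dot v\|_2^2$ when $|y|\le\kappa$. By Lemma \ref{lem:outer} (ii),
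\[
-\sigma\frac{d\widetilde I}{dt}\ge-\sigma\dot I+\theta\kappa^3\chi(2|y|/\kappa)-C\theta\kappa\|\dot v\|_2^2\,\mathbf 1_{\{|y|\ge\kappa/2\}} .
\]
If $|y|<\kappa/2$, then \eqref{uni} and Lemma \ref{lem:outer} (i) bound the right side from below by $\theta\kappa^3-C\e^2/\kappa-C\e^{3/2}$.

If $|y|\ge\kappa/2$, then $\sigma y\ge\kappa/2$, again by Lemma \ref{lem:outer} (i). For $\sigma=1$, the last term is absorbed by the kinetic term of \eqref{uni}. For $\sigma=-1$, its size is at most $C\theta\kappa A^2$, and for small $\theta$ it is absorbed by $c\sigma y$.

In all cases $-\sigma\,d\widetilde I/dt\ge c\kappa^3$ on the outer intervals. Adding the contributions gives \eqref{mono}.
\end{proof}

\begin{lemma}[One-pass lemma]\label{lem:one}
If $\varrho(t_1)=\varrho(t_2)=\e$ and $\varrho\ge\e$ on $J=[t_1,t_2]$, then $\varrho\le C\e$ on $J$.
\end{lemma}

\begin{proof}
If $\varrho<\delta_1$ on $J$, then Lemma \ref{lem:ej} gives $|J|\lesssim1$ and the conclusion. Otherwise $J$ is admissible, and we seek a contradiction.

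Suppose that $\sigma=-1$. We claim that $\|u\|_3\ge\eta_2$ on $J$. For $t\le t_1+\tau_0$ this is \eqref{eta2}. For $t\ge t_1+\tau_0$ we have $\|e^{i(t-t_1)\Delta}u(t_1)\|_3\le\eta_1/2+C\e\le\eta_1$. If the claim failed at such a time, Proposition \ref{prop:crit} would give $\|u(t_2)\|_3\le\|\varphi\|_3/2$. This is impossible, because $d(U(t_2))\lesssim\e$.

So, for either sign, \eqref{mono} holds with $n\ge1$. On the other hand, $\widetilde I=I$ at $t_1$ and $t_2$. Since $I$ vanishes on the standing wave and $Q$ decays exponentially, $|I|\lesssim d+Rd^2\lesssim\e$ at these times. This contradicts $\e\ll\delta_1$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
A scattering solution is bounded and has $\|u(t)\|_3\to0$. Hence (a), (b) and (c) exclude each other.

Suppose first that $\varrho\le\e$ along a sequence of times tending to $T_{\max}$. Then $T_{\max}=\infty$. By Lemma \ref{lem:one}, $\varrho\le C\e$ from the first of these times on. This is (c).

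Suppose next that $\varrho>\e$ near $T_{\max}$. Then the times with $\varrho=\delta_1$ accumulate at $T_{\max}$. This is clear if $T_{\max}<\infty$. If it failed with $T_{\max}=\infty$, then \eqref{ode} would give $(\sgn\alpha)\dot\beta\ge\mu\e/2$ for all large $t$, although $\beta$ is bounded. Thus there are admissible intervals $[t_1,t_2]$ with $t_1$ fixed and $t_2\to T_{\max}$, and they share one sign $\sigma$.

If $\sigma=1$, then $U$ is unbounded. Otherwise $T_{\max}=\infty$ and $\widetilde I$ is bounded, contrary to \eqref{mono}. If $\sigma=-1$, then $U$ is global and is bounded by $A$ for $t\ge t_1$. If it did not scatter, Proposition \ref{prop:crit} would give $\|u(t)\|_3>\eta_1$ for all large $t$. After increasing $t_1$, this again contradicts \eqref{mono}. The trichotomy is proved.

We now construct the nine combinations. For $\sigma=\pm$, let $O_\sigma$ be the set of data in $\HH_\e$ with $\varrho<\e$ for which there is $t>0$ such that $\varrho<\delta_1$ on $[0,t]$ and $\sigma\alpha(t)>\delta_2$. These sets are relatively open. By Lemma \ref{lem:one}, such a solution never returns to $\varrho=\e$, and its first leg has sign $\sigma$. So solutions from $O_+$ are unbounded, and solutions from $O_-$ scatter. All other solutions starting in $\{\varrho<\e\}$ keep $\varrho\le\delta_2$, and hence are trapped.

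Let $0<r\ll\e$, and let $\tilde p_*$ be the projection of $p_*$ orthogonal to $(\varphi,0)$. For $(s_+,s_-)\in[-r,r]^2$, take
\[
q=\tfrac12(s_++s_-)q_*,\qquad p=\tfrac12(s_+-s_-)\tilde p_*,
\]
and multiply $u$ by the factor $1+O(r^2)$ that restores the mass $m$. These data have $|h|\lesssim r^2$ and $\lambda_\pm=s_\pm+O(r^2)$.

Assume that $s_+=\sigma r$. As long as $\varrho<\delta_1$ and $2\sigma\lambda_+>\max\{r,|\lambda_-|\}$, we have $d\lesssim|\lambda_+|$ by \eqref{coer}. Then \eqref{ode} gives
\[
\sigma\dot\lambda_+\ge\tfrac\mu2\sigma\lambda_+,\qquad|\lambda_-|\le|\lambda_-(0)|+C\lambda_+^2 .
\]
So the second condition persists until $\varrho=\delta_1$, and then $\sigma\alpha=\delta_1$. Hence the side $s_+=\sigma r$ of the square lies in $O_\sigma$. By time reversal, the sides $s_-=\pm r$ have the corresponding behavior in the past.

The four corners give the four combinations of (a) and (b). Each side $s_-=\pm r$ is connected and meets both of the disjoint open sets $O_\pm$, so it contains a point that is trapped in the future. Likewise, each side $s_+=\pm r$ contains a point that is trapped in the past. The standing wave gives the ninth combination.
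\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thr}]
Let $h=0$, and let $U$ be bounded and not scattering. Theorem \ref{thm:nine} applies with every small $\e$, so $d\to0$. By \eqref{coer}, $d\lesssim|\lambda_+|+|\lambda_-|$. Hence \eqref{ode} shows that $\lambda_+^2-\lambda_-^2$ is nondecreasing for large $t$. As it tends to $0$, we get $|\lambda_+|\le|\lambda_-|$, and then $d\lesssim|\lambda_-|=O(e^{-\mu t/2})$. Since $\dot\gamma-\omega=O(d)$, after a constant change of phase $U$ converges to the standing wave at this rate.

In the variables $(e^{-i\omega t}u,v,\dot v)$, the standing wave is a fixed point of a local flow of smooth maps on $X_\rad$. The linearized flow is $\dot q=Bp$, $\dot p=-Lq$. It contracts the line $\R(q_*,-p_*)$ by the factor $e^{-\mu t}$, and it preserves the complementary hyperplane $\{\lambda_-=0\}$. On this hyperplane $\alpha$ is bounded for $t\le0$. The conserved form $\langle Lq,q\rangle+\langle Bp,p\rangle$ then bounds every component except $(p_1,\varphi)$, which grows at most linearly. So the linear time-one map on the hyperplane has its spectrum in $\{|z|\ge1\}$.

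By the strong stable manifold theorem \cite[Section 5]{HPS}, the local orbits that converge at the rate $O(e^{-\mu t/2})$ fill a $C^1$ curve tangent to $(q_*,-p_*)$. This curve consists of the fixed point and of two orbits $U^\pm$, on which $\pm\alpha>0$. By the conservation laws, they have mass $m$ and energy $\ell$. For large $t$ they satisfy $\pm\lambda_-\gg|\lambda_+|$. The argument used above for the sides of the square shows that the time-reversed data lie in $O_\pm$. This gives the behavior in the past.
\end{proof}

\section{Solutions without symmetry}\label{sec:nonrad}

We write $x=(x_1,x')\in\R\times\R^3$ and $\nabla'=\nabla_{x'}$.

\subsection{Reduction to a compact solution}

Let $m_0\le m_*/4$ and $\F:=\E+\M$. By \eqref{GN2}, $\F\sim\|U\|_X^2$ when $\M\le2m_0$. In particular, these solutions are global.

\begin{proposition}\label{prop:ce}
Suppose that some solution with $\M\le m_0$ has $\|U\|_{Z(\R)}=\infty$. Then there are a solution $U$ with $0<\M\le m_0$ and a Lipschitz path $x(t)$ such that $\{U(t,\cdot+x(t)):t\in\R\}$ is precompact in $X$.
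\end{proposition}

\begin{proof}
We follow \cite{KM,DHR}, using Lemma \ref{lem:weak} for the remainder. Let $\F_c$ be the infimum of $\F$ over the solutions with $\M\le m_0$ and $\|U\|_{Z(\R)}=\infty$. By Lemma \ref{lem:pert} (ii) with $W=0$, small solutions satisfy $\|U\|_{Z(\R)}\lesssim\F^{1/2}$. So $\F_c>0$.

Consider solutions $U_n$ with $\M\le m_0$ and $\F(U_n)\to\F_c$, whose $Z$ norms on both half-lines tend to (or equal) $\infty$. We claim that a subsequence of $U_n(0)$ converges in $X$ after translations.

Extracting weak limits under space-time translations \cite[Chapter 3]{TF}, we obtain along a subsequence
\[
U_n(0)=\sum_{j\le k}V(t_n^j)\Phi^j(\cdot-x_n^j)+R_n^k .
\]
Here $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, and the sequences $(t_n^j,x_n^j)$ diverge from each other. Moreover, $V(-t_n^j)R_n^k(\cdot+x_n^j)\rightharpoonup0$ for $j\le k$. All weak limits of space-time translates of $V(t)R_n^k$ are small when $k$ is large. By Lions' vanishing lemma, this gives
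\begin{equation}\label{rem}
\lim_{k\to\infty}\limsup_{n\to\infty}\big\||V(t)R_n^k|\big\|_{L^\infty_tL^3_x}=0 .
\end{equation}
The quantities $\M$ and $\|\cdot\|_X^2$ decouple. So does $N$, by the Brezis--Lieb lemma when $t_n^j\equiv0$ and by dispersion in $L^3$ otherwise.

Let $U^j$ be the solution with $\|U^j(t_n^j)-V(t_n^j)\Phi^j\|_X\to0$. When $t_n^j\to\pm\infty$, it is constructed from $t=\pm\infty$ by contraction in $Z$, with the bounds in the proof of Lemma \ref{lem:pert} (i). Then $\M(U^j)\le m_0$ and
\[
\sum_{j\le k}\F(U^j)+\limsup_{n\to\infty}\F(R_n^k)\le\F_c .
\]

Assume that $\F(U^j)<\F_c$ for all $j$. Then each $U^j$ lies in $Z(\R)$, and the small data bound gives $\sum_j\|U^j\|_{Z(\R)}^3<\infty$. Therefore
\[
W_n^k:=\sum_{j\le k}U^j(t+t_n^j,x-x_n^j)+V(t)R_n^k
\]
satisfies $\limsup_n\|W_n^k\|_Z\le C$, with $C$ independent of $k$. The product of any two different terms of this sum tends to $0$ in $L^{3/2}_{t,x}$. To see this, approximate $U^j$ in $Z$ by compactly supported functions. Two profiles then have disjoint supports for large $n$. For a profile and the remainder, use the weak convergence and Rellich's theorem. It follows that
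\[
W_n^k-V(t)U_n(0)-\D(W_n^k,W_n^k)=-\D\big(V(t)R_n^k,V(t)R_n^k\big)+o(1)\quad\mbox{in }Z .
\]
By \eqref{rem} and Lemma \ref{lem:weak}, the right side is small when first $k$ and then $n$ is large. Lemma \ref{lem:pert} (ii) now bounds $\|U_n\|_Z$, a contradiction.

Thus there is a single profile, and $R_n^1\to0$ in $X$. If $t_n^1\to\pm\infty$, then $V(t)U_n(0)$ is small in $Z$ on a half-line, and so is $U_n$, which is impossible. This proves the claim.

Apply the claim to a minimizing sequence for $\F_c$, suitably translated in time. By Lemma \ref{lem:pert} (ii), the limit $U$ has infinite $Z$ norm on both half-lines. In particular $u\ne0$. Applying the claim to the time translates of $U$, we find $x(t)$ for which the translated orbit is precompact. By continuity of the flow, $\{U(t,\cdot+x(n)):n\in\mathbb Z,\ |t-n|\le1\}$ is precompact too. Since the mass is positive, $|x(n+1)-x(n)|$ is bounded. We may therefore replace $x(t)$ by the linear interpolation of the points $x(n)$.
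\end{proof}

\subsection{Rigidity}

The next estimate contains only transverse derivatives of $v$, and its constant does not depend on the energy.

\begin{lemma}\label{lem:aniso}
There is an absolute constant $C_1$ such that every solution on $[0,T]$ satisfies
\[
\int_0^T|N|\,dt\le C_1\M\Big(1+\int_0^T\|\nabla'v\|_2^2\,dt\Big).
\]
\end{lemma}

\begin{proof}
The kernel of $e^{it\p_1^2}$ is $O(|t|^{-1/2})$, and so is the norm of $e^{it\Delta_{x'}}:L^{3/2}(\R^3)\to L^3(\R^3)$. Hence $e^{it\Delta}:L^1_{x_1}L^{3/2}_{x'}\to L^\infty_{x_1}L^3_{x'}$ has norm $O(|t|^{-1})$. Interpolation with $L^2$ gives
\[
\|e^{it\Delta}f\|_{L^4_{x_1}L^{12/5}_{x'}}\lesssim|t|^{-1/2}\|f\|_{L^{4/3}_{x_1}L^{12/7}_{x'}} .
\]
Put $Z_1=L^4_tL^4_{x_1}L^{12/5}_{x'}$ and $Z_2=L^2_tL^2_{x_1}L^6_{x'}$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality show that, on any subinterval of $[0,T]$,
\[
\|u\|_{Z_1}\lesssim\M^{1/2}+\|uv\|_{Z_1'}\le\M^{1/2}+\|v\|_{Z_2}\|u\|_{Z_1}.
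\]
The left side is finite, because $uv\in L^1_tL^2_x$ on $[0,T]$. By Sobolev's inequality in $\R^3$, $\|v\|_{Z_2}\lesssim\|\nabla'v\|_{L^2_{t,x}}$.

Let $\Theta=\int_0^T\|\nabla'v\|_2^2\,dt$. We can split $[0,T]$ into $O(1+\Theta)$ intervals on which $\|v\|_{Z_2}$ is small, and hence $\|u\|_{Z_1}\lesssim\M^{1/2}$. Summing the fourth powers gives $\|u\|_{Z_1}^2\lesssim\M(1+\Theta)^{1/2}$ on $[0,T]$. It remains to use $\int|N|\,dt\le\|v\|_{Z_2}\|u\|_{Z_1}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonrad} (i)]
Let $m_0=\min\{m_*/4,\ 2/(3C_1)\}$. By Lemma \ref{lem:pert} (i), it is enough to exclude the solution of Proposition \ref{prop:ce}. After a rotation, its momentum satisfies $P_2=P_3=P_4=0$. Put $a(x)=\chi_R(x)(0,x')$ and $I(t)=I_{a(\cdot-x(t))}(U(t))$.

Below, $o_R(1)$ tends to $0$ as $R\to\infty$, uniformly in $t$. By compactness, $I_{(\p_ja)(\cdot-x(t))}(U(t))$ equals $o_R(1)$ for $j=1$, and equals $P_j+o_R(1)=o_R(1)$ for $j\ge2$. Since $\dot x$ is bounded, \eqref{vir} and compactness yield
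\[
\dot I=2\|\nabla'u\|_2^2+2\|\nabla'v\|_2^2-3N+o_R(1).
\]
We integrate over $[0,T]$ and use Lemma \ref{lem:aniso}. As $3C_1\M\le2$, we obtain
\[
2\int_0^T\|\nabla'u\|_2^2\,dt\le C(U)R+2+T\,o_R(1).
\]
But $\inf_t\|\nabla'u(t)\|_2>0$, because the orbit is precompact and has positive mass. Taking $R$ large and then $T\to\infty$, we reach a contradiction.
\end{proof}

\subsection{Traveling waves}

\begin{proof}[Proof of Theorem \ref{thm:nonrad} (ii)]
Let $0<c<1$ and $\omega>0$. The pair
\[
u=e^{i(cx_1/2-c^2t/4+\omega t)}f(x_1-ct,x'),\qquad v=g(x_1-ct,x')
\]
solves \eqref{kgs} if $f,g$ are real and
\begin{equation}\label{tw}
-\Delta f+\omega f=2fg,\qquad-\Delta g+c^2\p_1^2g+g=f^2 .
\end{equation}
Put $G_c=G-c^2\|\p_1v\|_2^2$, and maximize $N$ over real pairs with $G_c+\omega\|u\|_2^2+\|v\|_2^2=1$. After translations, a maximizing sequence has a nonzero weak limit. This limit is a maximizer, by the Brezis--Lieb lemma and the inequality $s^{3/2}+(1-s)^{3/2}<1$ for $0<s<1$. A multiple $(f,g)$ of it solves \eqref{tw}.

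The scaling argument of Lemma \ref{lem:GN} proves \eqref{GN} with $G_c$ in place of $G$, and with $\omega\|f\|_2^2+\|g\|_2^2$ in place of $S$. Consequently,
\begin{equation}\label{twm}
G_c(u,v)<2N(u,v)\quad\Longrightarrow\quad\|f\|_2^2\le\|u\|_2^2+\omega^{-1}\|v\|_2^2 .
\end{equation}

By Lemma \ref{lem:mass}, we can choose a ground state $(\varphi,\psi)$ and $s>\sqrt3/4$ with $s\|\varphi\|_2^2<m$. From $\K(\varphi,\psi)=0$ we get $\|\nabla\varphi\|_2^2\le\||\nabla|^{-1}\varphi^2\|_2^2$. Let $u=3^{1/4}s^{1/2}\varphi(\sqrt3x_1,x')$. Then $\|u\|_2^2<m$ and $\|\nabla u\|_2^2=\frac32s\|\nabla\varphi\|_2^2$. The mean of $|\xi'|^{-2}$ over the unit sphere of $\R^4$ is $2$. Hence
\[
\sup_{v\in H^1}\big(2N(u,v)-\|\nabla'v\|_2^2\big)=\||\nabla'|^{-1}u^2\|_2^2=2\sqrt3\,s^2\||\nabla|^{-1}\varphi^2\|_2^2>\|\nabla u\|_2^2 .
\]
So $G_c(u,v)<2N(u,v)$ for some $v\in H^1$ and some $c$ close to $1$. For large $\omega$, \eqref{twm} gives $0<\|f\|_2^2<m$.
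\end{proof}

\appendix

\section{Uniqueness and non-degeneracy of positive solutions to \eqref{sp}}\label{sec:app}

Theorem \ref{thm:CW} is due to Chen and Wang. Since their paper is very recent, we include a proof of the case we need. The scheme of non-degeneracy followed by continuation is that of \cite{FL}.

Let $(\varphi,\psi)$ be any positive radial $H^1$ solution of \eqref{sp}. It is smooth and decays exponentially together with its derivatives. By \cite{BS}, $\varphi',\psi'<0$ for $r>0$. Put $d\nu=\varphi^2\psi\,dx$. Let $\mathfrak H$ be the space of radial functions in $L^2(\nu)$ with mean zero, and let $\mathcal C\subset\mathfrak H$ be the cone of nonincreasing functions. We use two elementary facts.

(F1) Let $W$ be locally absolutely continuous on $(0,\infty)$ and tend to $0$ at both ends. Suppose that $W'=kf$, where $k>0$ and $f$ is nonincreasing on every interval on which $W<0$. Then $W\ge0$. Indeed, on a component of $\{W<0\}$, $W'$ would be negative at some point and positive at a later one.

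(F2) Suppose that $g\in L^1$, $\int g=0$ and $\int_{|x|<r}g\ge0$ for all $r$. Then $\int\zeta g\ge0$ for every radially nonincreasing $\zeta$ with $\zeta g\in L^1$. This follows by truncation and the layer-cake formula.

\begin{lemma}\label{lem:order}
For $\zeta\in\mathcal C\setminus\{0\}$ we have $\int\varphi^2\zeta<0$ and $\int\psi^2\zeta\le0$, whenever the integral in question converges absolutely.
\end{lemma}

\begin{proof}
If $\zeta$ changes sign at $r_0$, then $\int\varphi^2\zeta=\int(\psi^{-1}-\psi(r_0)^{-1})\zeta\,d\nu<0$.

For the second inequality, first let $\omega\ge1$. The function $W=r^3(\varphi\psi'-\psi\varphi')$ satisfies
\[
W'=r^3\varphi\psi^2\big(2-(\varphi/\psi)^2-(\omega-1)/\psi\big).
\]
By (F1), $\psi/\varphi$ is nondecreasing. Hence $\psi/\varphi^2$ is increasing, and we argue as before.

Now let $\omega<1$. With $k=(1-\omega)/\sqrt2$, the function $f=\varphi-\sqrt2\psi$ solves
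\begin{equation}\label{diff}
(1-\Delta)f=\sqrt2\varphi(k-f).
\end{equation}
The maximum principle gives $f<k$. Applied to $(1-\Delta+\sqrt2\varphi)\p_1f=\sqrt2(k-f)\p_1\varphi$ in $\{x_1>0\}$, it gives $f'\le0$. These two inequalities say that
\[
\tau:=\frac{\psi'}{\varphi'}\le\frac1{\sqrt2}<T:=\frac{2\psi+1-\omega}{2\varphi}.
\]
Hence $T'=(\tau-T)\varphi'/\varphi>0$. By the differentiated equations, $W=-r^3(\varphi')^2\tau'$ satisfies $W'=2r^3\varphi\varphi'\psi'(\tau^{-1}-\tau-T)$. So $\tau$ is nonincreasing, by (F1).

Put $F(r)=\int_r^\infty\tau|\psi'|$. Then $F\le\tau\psi$ and $F\le\tau^2\varphi$, and the latter shows that $F/\varphi$ is nonincreasing. The function $\Omega=(F/\varphi)(2-\omega/\psi)$ is thus nonincreasing while it is positive, and negative afterwards. Its $\nu$-mean $\bar\Omega$ is positive, because $\int\Omega\,d\nu=\int\nabla F\cdot\nabla\varphi=\|\nabla\psi\|_2^2$. So $\Omega-\bar\Omega$ changes sign once. Using \eqref{sp} and $F'\varphi'=(\psi')^2$, we find
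\[
(1-\bar\Omega)\varphi^2\psi-\psi^2=\dv(F\nabla\varphi-\psi\nabla\psi)+(\Omega-\bar\Omega)\varphi^2\psi .
\]
Since $F\varphi'-\psi\psi'\ge0$, the right side satisfies the hypotheses on $g$ in (F2). Multiplying by $\zeta$ gives $\int\psi^2\zeta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CW}]
Let $D_1$ and $D_2$ be the self-adjoint operators on $L^2_\rad(\nu)$ defined by the closed forms
\begin{align*}
\int\varphi^2|\nabla\zeta|^2&=\langle L_-(\varphi\zeta),\varphi\zeta\rangle&&(\varphi\zeta\in H^1),\\
\int\psi^2|\nabla\eta|^2&=\|\psi\eta\|_{H^1}^2-\int\eta^2d\nu&&(\psi\eta\in H^1).
\end{align*}
Their kernels are the constants, and $D_1$ has compact resolvent. For $0\le s\le1$, the operator
\[
A_s:=4(1-s)^2(D_1+4s)^{-1}(D_2+1+s)^{-1}
\]
is therefore compact on $\mathfrak H$. It preserves $\mathcal C$. Indeed, if $(D_1+4s)\zeta=f\in\mathcal C$, then (F1) applies to
\[
W=-r^3\varphi^2\zeta'=\int_0^r(f-4s\zeta)\varphi^2\psi\,\rho^3d\rho ,
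\]
and the argument for $D_2$ is the same.

Suppose that $(\varphi\zeta,\psi\eta)\ne0$ lies in the radial kernel of $L$. Then $D_1\zeta=2\eta$ and $(D_2+1)\eta=2\zeta$. So $\zeta\in\mathfrak H\setminus\{0\}$ and $A_0\zeta=\zeta$. The spectral radius of $A_s$ is continuous in $s$, and $A_1=0$. Hence this radius equals $1$ for some $s\in[0,1)$. The cone $\mathcal C$ is closed and has dense span, so by the Krein--Rutman theorem \cite[Theorem 19.2]{Dei}, $A_s$ has a nonzero fixed point in $\mathcal C$. That is, there are new functions $\zeta,\eta\in\mathcal C\setminus\{0\}$ with
\[
(D_1+4s)\zeta=2(1-s)\eta,\qquad(D_2+1+s)\eta=2(1-s)\zeta .
\]
Equivalently, $L(\varphi\zeta,\psi\eta)=-s(2\zeta+\eta)(2\varphi\psi,\varphi^2)$. Pairing this with $\Lambda(\varphi,\psi)$ gives
\[
-2\omega\int\varphi^2\zeta-2\int\psi^2\eta=-s\int(2\zeta+\eta)\dv(x\varphi^2\psi).
\]
The left side is positive by Lemma \ref{lem:order}, and the right side is nonpositive by (F2). This contradiction proves non-degeneracy.

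By the implicit function theorem, every positive radial solution lies on a locally unique $C^1$ branch parametrized by $\omega$. Positivity persists along the branch. Indeed, $\psi=(1-\Delta)^{-1}\varphi^2$, and the second min-max value of $L_-$ stays positive under small perturbations, so $\varphi$ remains its lowest eigenfunction.

Along the branch, the action $\mathcal S=\|(\varphi,\psi)\|_\omega^2-2N=\frac13\|(\varphi,\psi)\|_\omega^2$ satisfies $0<d\mathcal S/d\omega=\|\varphi\|_2^2\le3\mathcal S/\omega$. So it is bounded above and away from zero as long as $\omega$ stays in a compact subset of $(0,\infty)$. By radial compactness, the branch extends to all $\omega>0$.

At $\omega=1$, \eqref{diff} holds with $k=0$ and forces $\varphi=\sqrt2\psi$. Then $-\Delta\psi+\psi=2\psi^2$, which has exactly one positive radial $H^1$ solution \cite{Kw}. Hence there is exactly one branch.
\end{proof}

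\begin{thebibliography}{99}

\bibitem{BC} V. Borges and T. Chan, \emph{Scattering for the Klein--Gordon--Schr\"odinger system in three dimensions with radial data}, arXiv:2604.10366.

\bibitem{BS} J. Busca and B. Sirakov, \emph{Symmetry results for semilinear elliptic systems in the whole space}, J. Differential Equations 163 (2000), 41--56.

\bibitem{CN} T. Candy and K. Nakanishi, \emph{Scattering for the 4D Zakharov system below the ground state}, arXiv:2606.19634.

\bibitem{CW} R. Chen and J. Wang, \emph{Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system}, arXiv:2612.05010.

\bibitem{Dei} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3D radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008), 1233--1250.

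\bibitem{DuM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009), 1787--1840.

\bibitem{FL} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{GN1} Z. Guo and K. Nakanishi, \emph{The Zakharov system in 4D radial energy space below the ground state}, Amer. J. Math. 143 (2021), 1527--1600.

\bibitem{GN2} Z. Guo and K. Nakanishi, \emph{Global dynamics above the ground state energy for the 3D Zakharov system}, arXiv:2608.14993.

\bibitem{GNW} Z. Guo, K. Nakanishi and S. Wang, \emph{Global dynamics below the ground state energy for the Zakharov system in the 3D radial case}, Adv. Math. 238 (2013), 412--441.

\bibitem{HKT} M. Hamano, H. Kikuchi and K. Tomioka, \emph{Constrained minimization problem and unbounded dynamics for the four-dimensional Klein--Gordon--Schr\"odinger system}, arXiv:2611.06094.

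\bibitem{HOT} N. Hayashi, T. Ozawa and K. Tanaka, \emph{On a system of nonlinear Schr\"odinger equations with quadratic interaction}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 661--690.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{IKN} T. Inui, N. Kishimoto and K. Nishimura, \emph{Scattering for a mass critical NLS system below the ground state with and without mass-resonance condition}, arXiv:1810.07904.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

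\bibitem{NS1} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the focusing nonlinear Klein--Gordon equation}, J. Differential Equations 250 (2011), 2299--2333.

\bibitem{NS2} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations 44 (2012), 1--45.

\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.

\bibitem{Pau} B. Pausader, \emph{Scattering for the defocusing beam equation in low dimensions}, Indiana Univ. Math. J. 59 (2010), 791--822.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.

\bibitem{Tao1} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003), 1359--1384.

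\bibitem{Tao2} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 1 (2004), 1--48.

\bibitem{TF} K. Tintarev and K.-H. Fieseler, \emph{Concentration Compactness}, Imperial College Press, 2007.

\bibitem{You} C. You, \emph{Large time behavior of the Klein--Gordon--Schr\"odinger system}, arXiv:2506.09863.

\end{thebibliography}

\end{document}
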